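\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Testing the flavour of baryon number violation\\[2mm]
in orbifold Grand Unification}

\vspace*{1cm}
{\bf Abstract}
\end{center}

In the orbifold SU(5) model of Kawamura, Altarelli and Feruglio, the
couplings $\lambda''_{ijk}U_iD_jD_k$ are expected to be large at the
unification scale. Tests of the model have been based on a dominant
$\lambda''_{323}$. We allow all nine complex couplings and show that the
model's own relation $m_b=m_\tau$ restricts their flavour. We prove a
lower bound on the TeV scale combination
$\lambda_{ds}=(\sum_i|\lambda''_{i12}|^2)^{1/2}$ that holds for every
flavour structure. At one loop, the expected tenfold enhancement over the
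top Yukawa coupling gives $0.78\le\lambda_{ds}\le1.10$, while
$\lambda''_{323}$ dominance permits an enhancement of only about two. A
two-loop version gives $\lambda_{ds}\gtrsim0.5$ for high scale couplings
of norm between 2 and 3. If also $|\det Y_d|=|\det Y_e|$, then
$0.6\le\lambda_{ds}\le1.0$ at one loop, with no enhancement assumed. The
bounds depend only logarithmically on the superparticle masses and yield a
sum rule for resonant squark production from valence quarks.

\clearpage

\noindent
Two numerical coincidences lend support to supersymmetric Grand Unified
Theories (GUT). The gauge couplings of the Minimal Supersymmetric Standard
Model (MSSM) meet near $M_G=2\times10^{16}$ GeV, and the Yukawa couplings
of the bottom quark and the tau lepton are comparable there. Against this,
four-dimensional models have trouble in splitting the Higgs doublets from
their coloured partners and in keeping the proton sufficiently long-lived.

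Both troubles are eased if SU(5) is broken on the orbifold
$S^1/(Z_2\times Z_2')$ \cite{kawamura,altfer,halnom}. In the version of
Ref.~\cite{altfer}, known as the Kawamura-Altarelli-Feruglio (KAF) model,
matter lives on a brane and the $Z_2'$ parity distinguishes quarks from
leptons. Proton decay is then forbidden. Below $M_G$ one has the MSSM with
the trilinear superpotential
\begin{equation}
W=Y_u\,QUH_u+Y_d\,QDH_d+Y_e\,LEH_d+\tfrac12\lambda''_{ijk}U_iD_jD_k ,
\label{W}
\end{equation}
and the SU(5) relation $y_b(M_G)=y_\tau(M_G)$ survives. We shall use only
this effective theory and this boundary condition.

Bhattacharyya and Sridhar \cite{bs} proposed to test the model through the
last term of Eq.~(\ref{W}). It contains no bulk field, and so escapes the
volume factor $\epsilon\sim1/10$ that multiplies the other three. As the
model has no theory of flavour, they assumed that $\lambda''$ follows the
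quark mass hierarchy, with $\lambda''_{323}\sim y_t/\epsilon$ at $M_G$.
They obtained a fixed point value $\lambda''_{323}\simeq1.3$ and studied
its effect on $Z$ decays and $t\bar t$ production.

Let us recall what else is known about the running of these couplings.
Perturbativity up to $M_G$ bounds them from above by about unity
\cite{brroy,gs,barger}. The fixed point analysis of Ref.~\cite{barger},
on which Ref.~\cite{bs} draws, does not impose $b$-$\tau$ unification.
That $R$-parity violation renormalises $m_b/m_\tau$ was noted in
Refs.~\cite{smvis,dp}. The work closest to ours is that of Allanach, Dedes
and Dreiner \cite{add}. They integrated the two-loop equations numerically,
one coupling at a time, and found, following Ref.~\cite{dp}, that a
suitable $\lambda''_{323}$ restores $b$-$\tau$ unification. They also
translated the laboratory upper limits to $M_G$ \cite{add2}.

Is there a prediction that needs no guess about flavour? One might think
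not, since a large coupling could point in any direction of a
nine-dimensional complex space, including those hardest to observe. We
shall show that the effect found in Refs.~\cite{dp,add} rules out most of
these directions. The outcome is a {\em lower} bound on the couplings that
contain no $b$ quark. To our knowledge, no such bound has been derived
before.

We first fix the notation. Let $\mu_0$ be the superparticle scale, and put
$t=\ln(\mu/\mu_0)/8\pi^2$. A dot means $d/dt$, the subscripts $0$ and $G$
refer to $\mu_0$ and $M_G$, and $[f]\equiv\int_0^{t_G}f\,dt$. In the running
mass basis we define
\begin{equation}
x=y_t^2,\quad S=\sum_i|\lambda''_{i12}|^2,\quad
B=\sum_i\left(|\lambda''_{i13}|^2+|\lambda''_{i23}|^2\right),\quad T=S+B,
\end{equation}
and set $\lambda_{ds}=\sqrt{S_0}$, $\lambda_G=\sqrt{T_G}$. In the anomalous
dimensions we keep $y_t$ and all the $\lambda''_{ijk}$. We neglect
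$|V_{cb}|^2\simeq0.002$ and the squares of the other Yukawa couplings, as
is appropriate for $5\lesssim\tan\beta\lesssim15$. The gauge contributions
to the running of $\lambda''$ and $y_t$ enter through
\begin{gather}
G=8g_3^2+\tfrac45g_1^2,\qquad
G_t=\tfrac{16}3g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad
G_+=\max(G,G_t),\nonumber\\
F(t)=\exp\Big(-\int_0^tG\Big),\qquad I(t)=\int_0^tF,\qquad
\xi(t)=\int_0^t(G_+-G).
\end{gather}
From these we form
\begin{equation}
\lambda_*^2=\frac1{6I_G},\qquad
z^6=1+\frac{6I_G}{F_G}\,\lambda_G^2,\qquad \nu=e^{\xi_G}.
\label{defs}
\end{equation}
Here $\lambda_*$ is the familiar quasi-fixed point \cite{hill} of a single
coupling, and $z$ is a convenient measure of $\lambda_G$.

Now write $\lambda''_{ijk}=\Lambda_{ia}\varepsilon_{ajk}$, and the heavy
quark Yukawa terms as $Q_3(h_jU_j)H_u+y_b\,Q_3(v_jD_j)H_d$. The unit vector
$v$ identifies the right-handed $b$ quark, and it rotates with the scale.
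Put
\begin{equation}
X=hh^\dagger,\quad A=\Lambda\Lambda^\dagger,\quad N=\Lambda^\dagger\Lambda,
\quad w=\Lambda v,\quad P=A-ww^\dagger=\Lambda(1-vv^\dagger)\Lambda^\dagger .
\end{equation}
In the mass basis $w_i=\lambda''_{i12}$. Thus $S=|w|^2$ and $B=\tr P$, and
$P$ is positive semidefinite with rank at most two. Let $\Gamma/16\pi^2$
denote the Yukawa-dependent part of an anomalous dimension. The
renormalisation group equations \cite{mv,add} read
\begin{align}
2\dot\Lambda&=\Gamma_U\Lambda+\Lambda(\tr\Gamma_D-\Gamma_D)-G\Lambda,
\nonumber\\
2\dot h&=(\Gamma_U+\Gamma_{Q_3}+\Gamma_{H_u}-G_t)h,\qquad
2\dot v=(\Gamma_D-v^\dagger\Gamma_Dv)v .
\label{rge}
\end{align}
The matrix $\Gamma_D$ cancels between $\dot\Lambda v$ and $\Lambda\dot v$,
leaving
\begin{equation}
2\dot w=(\Gamma_U+\tr\Gamma_D-v^\dagger\Gamma_Dv-G)\,w .
\label{wgen}
\end{equation}
Hence $S$ vanishes either at all scales or at none. At one loop,
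\begin{equation}
\Gamma_U=2(X+A),\quad\Gamma_D=2(T-N),\quad\Gamma_{Q_3}=x,\quad
\Gamma_{H_u}=3x .
\label{gam1}
\end{equation}

The Yukawa part of $d\ln(y_b/y_\tau)/dt$ is
$\frac12(\Gamma_{Q_3}+v^\dagger\Gamma_Dv)=\frac12(x+2B)$. Therefore
\begin{equation}
\left(y_b/y_\tau\right)_G=\eta_0^{-1}\,e^{[x+2B]/2},
\end{equation}
where $\eta_0^{-1}$ is the measured ratio extrapolated with the gauge
interactions alone. To leave room for threshold corrections at either end,
we demand only $(y_b/y_\tau)_G\le1+\Delta$. This means
\begin{equation}
[x+2B]\le2\ln\eta,\qquad\eta=(1+\Delta)\,\eta_0 .
\label{btau}
\end{equation}

Our main result is the following. {\em Every solution of the one-loop
equations on $[0,t_G]$ that obeys Eq.~(\ref{btau}) and has $z>\eta$
satisfies}
\begin{equation}
\Big(1-\frac{\eta^6}{z^6}\Big)\,\eta^{-4\nu\varphi(\eta^2/z^2)}
\;\le\;\frac{\lambda_{ds}^2}{\lambda_*^2}\;\le\;1-\frac1{z^6},
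\label{main}
\end{equation}
{\em where}
\begin{equation}
\varphi(u)=\frac35-\frac{1+2u}{5(1+u)(1+u+u^2)}
\end{equation}
{\em increases from $2/5$ at $u=0$ to $1/2$ at $u=1$.} Nothing is assumed
about the phases or the relative sizes of the nine couplings. The proof
takes four steps.

\begin{enumerate}

\item {\em Equations for the invariants.}
Equations (\ref{rge})--(\ref{gam1}) give
$\dot\Lambda=(X+2A+T-\frac12G)\Lambda$. With $\Sigma=X+P$, they also give
\begin{align}
\dot w&=(\Sigma+3S+B-\tfrac12G)\,w,\nonumber\\
\dot X&=\{X,P+ww^\dagger\}+(6x-G_t)X,\label{sys}\\
\dot P&=\{X,P\}+3\{P,ww^\dagger\}+4P^2+(2T-G)P.\nonumber
\end{align}
For $S>0$, write $\av{O}=w^\dagger Ow/S$ and define $c=\av X$, $p=\av P$,
$m=c+p$ and $k=m+B$. Since $c\le x$ and $p\le B$,
\begin{equation}
\dot S=S\,(6S+2k-G),\qquad 0\le k\le x+2B .
\label{S}
\end{equation}
So all the other couplings act on $S$ through one quantity $k$, which is
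bounded by the integrand of Eq.~(\ref{btau}). Dropping $k$ and integrating
gives $1/S_0\ge6I_G+F_G/S_G$. As $S_G\le T_G$, this proves the upper bound
in Eq.~(\ref{main}).

\item {\em A large $\lambda_G$ makes $[S]$ large.}
We have
\begin{equation}
\dot T=2\tr XA+4\tr A^2+2T^2-GT\le T\,(6T+2x-G).
\end{equation}
Let $\Theta(t)=\int_t^{t_G}T$. Integrating this inequality from $t$ to
$t_G$ gives $Te^{6\Theta}\ge T_G(F/F_G)\,e^{-2[x]}$. The left side is
$-\frac16\,de^{6\Theta}/dt$, so a second integration yields
\begin{equation}
e^{6[T]}\ge1+(z^6-1)e^{-2[x]}\ge z^6e^{-2[x]} .
\label{Tint}
\end{equation}
Define $\sigma(t)=\int_0^tS$ and $u=e^{-2\sigma}$. Then Eq.~(\ref{btau})
implies
\begin{equation}
u_G^3=e^{6[B]-6[T]}\le z^{-6}e^{6[B]+2[x]}\le\eta^6/z^6 .
\label{u}
\end{equation}
In particular $S>0$ whenever $z>\eta$.

\item {\em The quantity $k$ cannot be concentrated at low energy.}
By Eq.~(\ref{sys}), $\dot m=\av{\dot\Sigma}+2(\av{\Sigma^2}-m^2)$. The term
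$\av{\{X,P\}}$ has no definite sign, but the identity
$\{X,P\}=\Sigma^2-xX-P^2$ removes it:
\begin{equation}
\dot m=4\av{\Sigma^2}-2m^2+4xc+2\av{P^2}+2Sc+(8S+2B)p-G_tc-Gp .
\end{equation}
We use $\av{\Sigma^2}\ge m^2$, $\av{P^2}\ge p^2$, $x\ge c$, $B\ge p$ and
$c^2+p^2\ge m^2/2$ to get
\begin{equation}
\dot m\ge2m^2+4c^2+4p^2+(2S-G_+)m\ge m\,(4m+2S-G_+).
\end{equation}
Since $P$ has rank at most two, $\tr P^2\ge B^2/2$, and so
\begin{equation}
\dot B=2\tr XP+6Sp+4\tr P^2+(2T-G)B\ge B\,(4B+2S-G).
\end{equation}
Adding the two, and using $m^2+B^2\ge k^2/2$, we find
\begin{equation}
\dot k\ge k\,(2k+2S-G_+).
\label{k}
\end{equation}
Equations (\ref{S}) and (\ref{k}) show that $(k/S)\,e^{4\sigma+\xi}$ is a
non-decreasing function of $t$.

\item {\em Convexity.}
Let $\kappa(t)=\int_0^tk$ and $\tilde\kappa(t)=\int_0^tke^\xi$. We have
\[
\frac{d\tilde\kappa}{d(1-u^2)}=\frac{k}{4S}\,e^{4\sigma+\xi},
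\]
so $\tilde\kappa$ is a convex function of $1-u^2$ and lies below its chord.
Also $\tilde\kappa_G\le\nu[k]\le2\nu\ln\eta$. Hence
\begin{equation}
\kappa\le\tilde\kappa\le2\nu\ln\eta\;\frac{1-u^2}{1-u_G^2}.
\end{equation}
Equation (\ref{S}) says that $S_0F\,dt=e^{-6\sigma-2\kappa}d\sigma$. We
integrate this and apply Jensen's inequality with the probability density
$3u^2/(1-u_G^3)$ on $[u_G,1]$. The mean of $(1-u^2)/(1-u_G^2)$ is
\[
\frac{2-5u_G^3+3u_G^5}{5(1-u_G^3)(1-u_G^2)}=\varphi(u_G),
\]
and therefore
\begin{equation}
\frac{\lambda_{ds}^2}{\lambda_*^2}=3\int_{u_G}^1u^2e^{-2\kappa}\,du
\;\ge\;(1-u_G^3)\,\eta^{-4\nu\varphi(u_G)} .
\label{jensen}
\end{equation}
The right side decreases with $u_G$, so Eq.~(\ref{u}) completes the proof.

\end{enumerate}

What are the numbers? We take $\mu_0=3$ TeV, with
$\alpha_{1,2,3}^{-1}=(56.8,\,31.4,\,12.5)$ and $y_t=0.81$ at that scale.
Then $t_G=0.374$ and
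\[
F(t)=\Big(\frac{\alpha_3(t)}{\alpha_3(0)}\Big)^{8/3}
\Big(\frac{\alpha_1(0)}{\alpha_1(t)}\Big)^{4/33},
\]
which gives $F_G=0.1213$ and $I_G=0.1386$. The difference $G_t-G$ is
positive only near $M_G$, and $\xi_G\simeq0.007$. Thus
\begin{equation}
\lambda_*=1.096,\qquad z^6=1+6.86\,\lambda_G^2,\qquad\nu<1.01 .
\label{num}
\end{equation}
Let $a$ be the value of $[x]$ at $\lambda''=0$. The standard solution
\cite{il} gives
\[
e^{-6a}=1-6x_0\int_0^{t_G}dt\,e^{-\int_0^tG_t}=0.39,\qquad y_t(M_G)=0.49 .
\]
Since $\dot x\ge x(6x-G_t)$, switching on $\lambda''$ can only raise $[x]$
and $y_t(M_G)$. For $\lambda''=0$, $\tan\beta=10$ and this $\mu_0$, a recent
determination \cite{ahs} finds $R\equiv(y_\tau/y_b)_G=1.313\pm0.013$. Hence
\begin{equation}
\eta_0=R\,e^{a/2}=1.42 .
\end{equation}
The dependence on $\mu_0$ is weak: at 10 TeV, for example, $R=1.330$
\cite{ahs}. Table 1 lists the resulting limits. The enhancement
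$\lambda_G\simeq10\,y_t(M_G)$ of Ref.~\cite{bs} means $\lambda_G\gtrsim5$,
and with $\Delta=0$ it leads to
\begin{equation}
0.78\le\lambda_{ds}\le1.10 .
\label{window}
\end{equation}

\begin{table}[t]
\centering
\begin{tabular}{c|cc|c|c}
$\lambda_G$&lower, $\eta=1.42$&lower, $\eta=1.70$&
Eq.~(\ref{example})&upper\\ \hline
1.5&0.55&--&0.77&1.07\\
2&0.66&0.25&0.87&1.08\\
3&0.74&0.51&0.95&1.09\\
5&0.78&0.62&1.00&1.10\\
$\infty$&0.82&0.71&1.10&1.10
\end{tabular}
\caption{The one-loop limits (\ref{main}) on $\lambda_{ds}$ at 3 TeV, and
the value taken by an explicit solution. The two values of $\eta$
correspond to $\Delta=0$ and $\Delta\simeq0.2$.}
\end{table}

An exact solution shows how much room for improvement is left. Suppose only
the couplings $\lambda''_{2jk}$ are present. They do not affect $y_t$, and
$\Lambda$ runs by an overall factor, with $e^{[T]}=z$ and
$T_0=\lambda_*^2(1-z^{-6})$. Before normalisation, $v$ obeys
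$\dot v=(T-N)v$. Its component along the range of $N$ is constant, and the
rest grows by the factor $z$. Thus $e^{2[B]}=(S_0+z^2B_0)/T_0$. Exact
unification requires $e^{[B]}=R$, and for every $z\ge R$ it is achieved by
\begin{equation}
\frac{\lambda_{ds}^2}{\lambda_*^2}
=\Big(1-\frac1{z^6}\Big)\frac{z^2-R^2}{z^2-1}.
\label{example}
\end{equation}
So the hypotheses can be met for arbitrarily large $\lambda_G$, and the
upper bound is attained as $\lambda_G\to\infty$. The threshold $z>1.42$
cannot be lowered below $1.31$. The lower limits for $\Delta=0$ in Table 1
are at least 70\% of the best possible ones. We use this solution only as a
check on the inequalities, and do not claim that it respects the limits
from flavour changing processes.

We can now return to the scenario of Ref.~\cite{bs}, in which
$\lambda_{ds}$ is negligible. By Eq.~(\ref{main}) this requires
$z\le\eta$. For $\Delta=0$ it follows that
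\begin{equation}
\lambda_G\le1.03,\qquad \lambda_G/y_t(M_G)\le2.1 .
\label{nogo}
\end{equation}
This applies to $\lambda''_{323}$ and to any other combination of the six
couplings $\lambda''_{ij3}$. The limit is reached well inside the
perturbative domain. To have $\lambda_G=5$ one would need threshold
corrections of at least 66\%. Raising the squark masses, which suffices to
evade the $Z$ width and $t\bar t$ constraints, is of little help here.

One may worry that the interesting values of $\lambda_G$ are too large for
a one-loop argument. We therefore prove a lower bound for the two-loop
equations as well. Assume that $\lambda_G\le3$, and that
$\sqrt T\le\lambda_G$ and $y_t\le\lambda_G/2$ along the trajectory. The
functions $G$ and $G_t$ and the constant $\eta_0$ now include the pure gauge
two-loop terms and are evaluated with the actual gauge couplings. Let
$\omega=1/16\pi^2$ and
\begin{equation}
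\delta=\tfrac92\,\omega\lambda_G^2,\qquad\theta=1.018,\qquad
\hat\eta=\eta^{\theta\nu/(1-\delta)} .
\end{equation}
{\em Then $(y_b/y_\tau)_G\le1+\Delta$ implies, for any flavour structure,}
\begin{equation}
\frac{\lambda_{ds}^2}{\lambda_*^2}\ge\frac1\theta
\Big(1-\frac{\hat\eta^6}{z^6}\Big)\frac{4\ln\hat\eta}{\hat\eta^4-1}.
\label{two}
\end{equation}
The argument has three steps.

\begin{enumerate}

\item {\em Comparison with one loop.}
Call the matrices of Eq.~(\ref{gam1}) $\Gamma^{(1)}$. Regard the
superpotential couplings $Y$ of a field $\Phi$ as a map from pairs of fields
$(\Phi',\Phi'')$ to $\Phi$. The general two-loop formula \cite{mv},
reproduced in Eqs.~(2.11) and (2.12) of Ref.~\cite{add}, can be written as
\begin{equation}
\Gamma_\Phi=\tfrac12\,Y\Big(1+\omega\big(C-\Gamma^{(1)}\otimes1
-1\otimes\Gamma^{(1)}\big)\Big)Y^\dagger .
\label{gam2}
\end{equation}
Here $C=2\sum_rg_r^2\,\big(C_r(\Phi')+C_r(\Phi'')-C_r(\Phi)\big)$, with
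$C_r$ the quadratic Casimirs. At all our vertices $C\ge0$. For $\Phi=U,D$
its values are $\frac83g_3^2-\frac4{15}g_1^2$, $3g_2^2-\frac15g_1^2$ and
$\frac83g_3^2+\frac8{15}g_1^2$, so that $\omega C<0.018$ above 3 TeV. The
sum of the two $\Gamma^{(1)}$ terms lies between $0$ and
$\max(4T+2x,\,2T+5x)\le\frac92\lambda_G^2$. As matrices, therefore,
\begin{equation}
\Gamma_\Phi\ge(1-\delta)\,\Gamma^{(1)}_\Phi\quad\mbox{for all }\Phi,\qquad
\Gamma_{U,D}\le\theta\,\Gamma^{(1)}_{U,D}.
\label{order}
\end{equation}
The lepton anomalous dimensions contain neither $y_t$ nor $\lambda''$ at
this order. With $K=x+2B$, the $b$-$\tau$ condition thus gives
$(1-\delta)[K]\le2\ln\eta$, that is, $\theta\nu[K]\le2\ln\hat\eta$. Next,
Eqs.~(\ref{rge}) and (\ref{wgen}) give
\begin{align*}
\dot S&=w^\dagger\Gamma_Uw+S\tr\big(\Gamma_D(1-vv^\dagger)\big)-GS,\\
\dot T&=\tr(\Gamma_UA)+\tr\big(\Gamma_D(T-N)\big)-GT .
\end{align*}
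Each $\Gamma$ is traced against a positive semidefinite matrix, so
\begin{equation}
\dot S\le S\big(\theta(6S+2K)-G\big),\qquad
\dot T\le T\big(\theta(6T+2x)-G\big).
\label{ST2}
\end{equation}

\item {\em Monotonicity.}
Decompose $N=Svv^\dagger+nv^\dagger+vn^\dagger+N_\perp$, where
$v^\dagger n=0$ and $N_\perp v=0$. Then $N_\perp\ge0$, $\tr N_\perp=B$, and
$\dot B=\dot T-\dot S$ becomes
\begin{equation}
\dot B+GB=\tr(\Gamma_UP)+\tr\big(\Gamma_D(B-N_\perp)\big)
-2\,{\rm Re}\,v^\dagger\Gamma_Dn .
\label{B2}
\end{equation}
By Eq.~(\ref{order}) the first term is at least $2(1-\delta)\,h^\dagger Ph$,
and the second is non-negative. For the third we need $\Gamma_D$ only up to
a multiple of the identity. In Eq.~(\ref{gam2}), the insertion on the
internal $U$ line gives $4\omega(\Lambda^\dagger X\Lambda+N^2)$ and that on
the $D$ line gives $4\omega(2N^2-TN)$. Hence
\[
\Gamma_D={\rm const}\cdot{\bf1}-(2+2\omega C+4\omega T)N+12\omega N^2
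+4\omega\Lambda^\dagger X\Lambda .
\]
Now $v^\dagger Nn=|n|^2$ and
$v^\dagger N^2n=S|n|^2+n^\dagger N_\perp n\le T|n|^2$. The Cauchy-Schwarz
inequality gives
$|v^\dagger\Lambda^\dagger X\Lambda n|\le(xS\,h^\dagger Ph)^{1/2}|n|$. As
$16\omega T<2$,
\begin{align*}
-2\,{\rm Re}\,v^\dagger\Gamma_Dn
&\ge(4-16\omega T)|n|^2-8\omega(xS\,h^\dagger Ph)^{1/2}|n|\\
&\ge-8\omega^2xS\,h^\dagger Ph .
\end{align*}
Since $8\omega^2xS<0.01$, the first term of Eq.~(\ref{B2}) outweighs this,
and $\dot B\ge-GB$. Also $\dot x\ge-G_tx$. So $Ke^\xi/F$ is non-decreasing,
and $\int_0^tKe^\xi$ is a convex function of $I$. It follows that
\begin{equation}
\theta\int_0^tK\le2\ln\hat\eta\;\frac{I(t)}{I_G}.
\label{chord2}
\end{equation}

\item {\em Integration.}
By Eqs.~(\ref{ST2}) and (\ref{chord2}),
$Se^{-6\theta\sigma}\le S_0F\hat\eta^{4I/I_G}$. Integrating over $t$,
\[
1-e^{-6\theta[S]}\le6\theta S_0I_G\,\frac{\hat\eta^4-1}{4\ln\hat\eta}.
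\]
The steps leading to Eq.~(\ref{Tint}), applied to the second inequality in
Eq.~(\ref{ST2}), give $e^{6\theta[T]}\ge z^6e^{-2\theta[x]}$. Hence
$e^{-6\theta[S]}\le z^{-6}e^{3\theta[K]}\le\hat\eta^6/z^6$, which proves
Eq.~(\ref{two}).

\end{enumerate}

To evaluate this bound we use the constants of Eq.~(\ref{num}) and
$\eta=1.42$, ignoring their small two-loop shifts. For $\lambda_G=2$ and
$3$ we find $\hat\eta=1.50$ and $1.62$. At both values, and in between,
\begin{equation}
\lambda_{ds}\gtrsim0.5 .
\label{twonum}
\end{equation}
For $\lambda_G$ well above 3, the entries of Table 1 are one-loop
extrapolations, as is the fixed point of Ref.~\cite{bs}. One can still apply
Eq.~(\ref{two}) with $M_G$ replaced by the scale at which $\sqrt T$ reaches
3. This requires that the remaining strongly coupled running does not lower
$y_b/y_\tau$ by more than $\Delta$ allows, which we cannot prove.

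What if the volume enhancement is not assumed at all? The minimal KAF model
has $Y_d=Y_e^T$, which fails for the light families. The $\lambda''$
couplings cannot repair it: $\Gamma_D\ge0$ only raises $(y_d/y_e)_G$, which
is already about 2.4. A common remedy, as in the Georgi-Jarlskog texture
\cite{gj}, preserves both $y_b=y_\tau$ and $|\det Y_d|=|\det Y_e|$. Let us
impose these two relations at one loop, without thresholds. The light
Yukawa couplings run as spectators, and the Yukawa part of
$d\ln|\det Y_d/\det Y_e|/dt$ is
$\frac12(\tr\Gamma_Q+\tr\Gamma_D)=\frac12x+2T$. At $\lambda''=0$,
Ref.~\cite{ahs} gives
$|\det Y_e/\det Y_d|_G=0.410\times4.33\times1.313=2.33$. The two relations
therefore become
\begin{equation}
e^{[x]/2+[B]}=\eta_0,\qquad
e^{[x]/2+2[T]}=\zeta\equiv2.33\,e^{a/2}=2.52 .
\end{equation}
Equation (\ref{Tint}) now gives $z^6\le\zeta^3e^{[x]/2}\le\zeta^3\eta_0$.
Moreover $u_G=\eta_0^2e^{-[x]/2}/\zeta$, and $a\le[x]\le2\ln\eta_0$ places
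this between $0.56$ and $0.74$. The integral in Eq.~(\ref{jensen}) is at most
$1-u_G^3$, so that equation bounds $\lambda_{ds}$ on both sides. We obtain
\begin{equation}
\lambda_G\le1.8,\qquad 0.60\le\lambda_{ds}\le1.0 .
\label{det}
\end{equation}
The solution (\ref{example}) with $z^2=2.33$ satisfies both relations. Such
models thus exclude the tenfold enhancement for every flavour structure, and
yet require a large $\lambda_{ds}$. This conclusion is more sensitive to
thresholds than Eq.~(\ref{window}), because it involves the lightest masses.

Where should one look for a coupling of this size? The component
$\lambda''_{112}$ is tightly limited by $NN\to KK$ for TeV scale
superparticles \cite{gs,calibbi}. So $\lambda_{ds}$ must reside in
$\lambda''_{212}$ and $\lambda''_{312}$. Both produce an up-type squark
resonantly through $ds\to\tilde u^*$. Let $\tilde u_\alpha$
($\alpha=1,\dots,6$) be the mass eigenstates and $\lambda_\alpha$ their
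couplings to $ds$. At leading order \cite{monteux},
\[
\hat\sigma(ds\to\tilde u_\alpha^*)
=\frac\pi6|\lambda_\alpha|^2\,\delta(\hat s-m_\alpha^2),\qquad
\Gamma(\tilde u_\alpha^*\to ds)=\frac{|\lambda_\alpha|^2m_\alpha}{8\pi}.
\]
Unitarity of the squark mixing matrix gives
$\sum_\alpha|\lambda_\alpha|^2=\lambda_{ds}^2$. For any mixing,
Eq.~(\ref{window}) therefore becomes
\begin{equation}
0.024\le\sum_{\alpha=1}^6\frac{\Gamma(\tilde u_\alpha^*\to ds)}{m_\alpha}
\le0.048 ,
\end{equation}
while Eq.~(\ref{twonum}) gives a lower limit of about $0.01$.

This production channel has a valence quark in the initial state, whereas
$\lambda''_{323}$ needs an $s$ and a $b$ quark from the sea. The difference
matters. For a stop that is the lightest superparticle, the dijet limits of
Ref.~\cite{monteux} exclude couplings near unity up to masses between 1.5
and 3.3 TeV, depending on the flavour. Later analyses also find the weakest
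limits for couplings that involve a $b$ quark \cite{englert}. If
$\lambda''_{312}$ dominates, it further contributes to $t\bar t$ production
\cite{grs} through $d\bar d\to t\bar t$, and to neutron-antineutron
oscillations \cite{ck,calibbi}. Turning the sum rule into a mass limit
requires the branching ratios, and we do not attempt that here.

To conclude, the baryon number violating couplings of the KAF model cannot
be both large and arbitrary in flavour. Unless threshold corrections are
very large, the relation $m_b=m_\tau$ is incompatible with a volume enhanced
coupling dominated by $\lambda''_{323}$. It requires instead that
$(\sum_i|\lambda''_{i12}|^2)^{1/2}$ be of order one at the TeV scale. We
have proved this for nine arbitrary complex couplings at one loop, and at
two loops in the perturbative range. If the up-type squarks are found and
their widths into $ds$ fall short of the sum rule, then either the volume
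enhancement or $b$-$\tau$ unification must be given up.

\begin{thebibliography}{99}

\bibitem{kawamura} Y. Kawamura, Prog. Theor. Phys. 105 (2001) 999
[hep-ph/0012125].

\bibitem{altfer} G. Altarelli, F. Feruglio, Phys. Lett. B 511 (2001) 257
[hep-ph/0102301].

\bibitem{halnom} L. Hall, Y. Nomura, Phys. Rev. D 64 (2001) 055003
[hep-ph/0103125].

\bibitem{bs} G. Bhattacharyya, K. Sridhar, hep-ph/0111345.

\bibitem{brroy} B. Brahmachari, P. Roy, Phys. Rev. D 50 (1994) 39,
Erratum-ibid. D 51 (1995) 3974 [hep-ph/9403350].

\bibitem{gs} J.L. Goity, M. Sher, Phys. Lett. B 346 (1995) 69,
Erratum-ibid. B 385 (1996) 500 [hep-ph/9412208].

\bibitem{barger} V. Barger, M.S. Berger, R.J.N. Phillips, T. W\"ohrmann,
Phys. Rev. D 53 (1996) 6407 [hep-ph/9511473].

\bibitem{smvis} A.Yu. Smirnov, F. Vissani, Nucl. Phys. B 460 (1996) 37
[hep-ph/9506416].

\bibitem{dp} H. Dreiner, H. Pois, hep-ph/9511444.

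\bibitem{add} B.C. Allanach, A. Dedes, H.K. Dreiner, Phys. Rev. D 60 (1999)
056002 [hep-ph/9902251].

\bibitem{add2} B.C. Allanach, A. Dedes, H.K. Dreiner, Phys. Rev. D 60 (1999)
075014 [hep-ph/9906209].

\bibitem{hill} C.T. Hill, Phys. Rev. D 24 (1981) 691.

\bibitem{mv} S.P. Martin, M.T. Vaughn, Phys. Rev. D 50 (1994) 2282
[hep-ph/9311340].

\bibitem{il} L.E. Ib\'a\~nez, C. L\'opez, Nucl. Phys. B 233 (1984) 511.

\bibitem{ahs} S. Antusch, K. Hinze, S. Saad, arXiv:2510.01312,
Eqs.~(4.1)--(4.4), with the 2024 PDG input.

\bibitem{gj} H. Georgi, C. Jarlskog, Phys. Lett. B 86 (1979) 297.

\bibitem{calibbi} L. Calibbi, G. Ferretti, D. Milstead, C. Petersson,
R. P\"ottgen, JHEP 05 (2016) 144 [arXiv:1602.04821].

\bibitem{monteux} A. Monteux, JHEP 03 (2016) 216 [arXiv:1601.03737].

\bibitem{englert} C. Englert, C. Mayer, W. Naskar, S. Renner,
arXiv:2410.00952.

\bibitem{grs} D. Ghosh, S. Raychaudhuri, K. Sridhar, Phys. Lett. B 396
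(1997) 177 [hep-ph/9608352].

\bibitem{ck} D. Chang, W.-Y. Keung, Phys. Lett. B 389 (1996) 294
[hep-ph/9608313].

\end{thebibliography}
\end{document}
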